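\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\begin{document}

\title[A cyclotomic congruence and the $p$-adic Fourier transform]{A cyclotomic congruence and non-continuity of the $p$-adic Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ophir and de Shalit proved that a $\overline{\mathbb{Q}}_{p}$-valued
Schwartz function on a finite extension of $\mathbb{Q}_{p}$ can be
uniformly approximated by Schwartz functions with arbitrarily small
Fourier transforms. We give a short, self-contained and constructive
proof. It rests on two elementary properties of the product
$\prod_{l=0}^{p^{s}-1}(1-\zeta^{l}X)$, where $\zeta$ is a root of unity
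of order $p^{s+1}$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$, a finite extension $F$ of $\mathbb{Q}_{p}$, and an
algebraic closure $C$ of $\mathbb{Q}_{p}$, with the absolute value for
which $|p|=p^{-1}$. Write $\mathcal{S}$ for the space of functions
$F\rightarrow C$ that are locally constant and have compact support, and
$\|\cdot\|$ for the sup norm on it. The Fourier transform
$\phi\mapsto\widehat{\phi}$ (recalled in section \ref{sub:notation}) is
a linear operator on $\mathcal{S}$. The purpose of this note is to give
a simple proof of the following theorem, which says that this operator
is as far from continuous as it can be.

\begin{thm}[Ophir and de Shalit \cite{OdS}]
\label{Main}For every $\phi\in\mathcal{S}$ there is a sequence
$(\phi_{k})$ in $\mathcal{S}$ with $\|\phi-\phi_{k}\|\rightarrow0$ and
$\|\widehat{\phi_{k}}\|\rightarrow0$.
\end{thm}

We first describe the other routes to this result.

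\medskip{}

(i) The original proof \cite{OdS} reduces to $F=\mathbb{Q}_{p}$ and
$\phi=1_{\mathbb{Z}_{p}}$, by the Stone-von Neumann theorem and a tensor
product argument. It then factors a Vandermonde matrix of size $p^{2r}$
by means of $q$-binomial identities. This turns the problem into
$p^{2r}$ inequalities for sums of $q$-binomial coefficients, which are
checked by different arguments in different ranges.

(ii) Ophir \cite{O} later derived the theorem from a rigidity property
of the sup norm among the norms invariant under the Heisenberg group. He
also showed that the completion of $\mathcal{S}$ is a topologically
irreducible representation of that group. Together with the
non-injectivity of the Fourier transform on
$\mathbb{Q}_{p}/\mathbb{Z}_{p}$, due to Fresnel and de Mathan
\cite{FdM1} and to Amice and Escassut \cite{AE}, this gives a further
proof. His arguments use Banach representations and $q$-Mahler bases.

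(iii) Fresnel and de Mathan \cite{FdM1,FdM2} proved that the Fourier
transform identifies $C(\mathbb{Z}_{p},\mathbb{C}_{p})$ isometrically
with a quotient of $c_{0}(\mathbb{Q}_{p}/\mathbb{Z}_{p},\mathbb{C}_{p})$.
The case $\phi=1_{\mathbb{Z}_{p}}$ of Theorem \ref{Main} follows on
applying this to $1_{p^{r}\mathbb{Z}_{p}}$ and rescaling, but all the
work then lies in their theorem. Berger \cite{B} reproves and
generalizes it along their lines, by constructing analytic functions on
the open unit disk with prescribed zeros and carefully controlled growth.

(iv) The results in (ii) and (iii) go beyond Theorem \ref{Main}, and we
neither use nor reprove them. The only arithmetic fact we take for
granted is the valuation of $1-\xi$ for a root of unity $\xi$ of
$p$-power order. All $F$ and all $\phi$ are treated at once.

\medskip{}

The idea is that a crude approximation suffices. If every $\phi$ can be
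approximated to within $p^{-1/p}\|\phi\|$ by functions with arbitrarily
small Fourier transform, then so can the error, and the theorem follows
by repetition. To obtain the crude approximation, let $n=p^{s}$, let
$\zeta$ be a root of unity of order $pn$, and consider
\[
P_{s}(X)=\prod_{l=0}^{n-1}(1-\zeta^{l}X)^{p-1}.
\]
The \emph{coefficients} of $P_{s}$ agree with those of
$1+X^{n}+\cdots+X^{(p-1)n}$ to within $p^{-1/p}$, whatever $s$ is. Its
\emph{values} at the $pn$th roots of unity tend uniformly to $0$ as $s$
grows. When a translation operator is substituted for $X$, the
coefficients control the sup norm, and the values control the Fourier
transform.

\medskip{}

Each ingredient has a precedent. Lemma \ref{lem:coeff} is proved by
finding a cyclotomic factor of a polynomial in $q$ and then setting $q$
equal to a root of unity of higher order. This device comes from
\cite[\S4.8]{OdS}, where it is applied to a divisibility theorem
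attributed to Hao Pan. The count in Lemma \ref{lem:values} is a simple
case of the one in \cite[\S4.6]{OdS}. The principle behind it, that a
polynomial vanishing on an evenly spread set of roots of unity is small
on the remaining ones, is part of the method of Fresnel and de Mathan;
see \cite[\S1.3]{B}. Successive approximation is familiar from the proof
of the open mapping theorem, and is also used in \cite[\S3]{O}. What we
believe to be new is the observation that the congruence for $P_{s}$,
whose modulus has a valuation independent of $s$, is enough to start
such an iteration.

\section{The Fourier transform}

\subsection{Notation\label{sub:notation}}

We denote by $\mathcal{O}_{F}$ and $\mathcal{O}_{C}$ the rings of
integers of $F$ and $C$. Let $\psi:F\rightarrow C^{\times}$ be a
non-trivial additive character with open kernel, and $dy$ the
translation invariant $C$-valued distribution giving $\mathcal{O}_{F}$
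volume $1$. For $\phi\in\mathcal{S}$ put
\[
\widehat{\phi}(x)=\int_{F}\phi(y)\psi(xy)\,dy.
\]
The integral is a finite sum, and $\widehat{\phi}$ again lies in
$\mathcal{S}$. In \cite{OdS} the character is normalized to make
$\mathcal{O}_{F}$ self-dual, but this plays no role here.

\subsection{Polynomials in a translation}

For $a\in F$ and $f\in\mathcal{S}$ let $(\tau_{a}f)(y)=f(y-a)$. Then
$\|\tau_{a}f\|=\|f\|$, and a change of variables gives
$\widehat{\tau_{a}f}(x)=\psi(ax)\widehat{f}(x)$. In particular,
\begin{equation}
\text{if }\tau_{a}f=f\text{ and }\widehat{f}(x)\neq0,\text{ then }\psi(ax)=1.\label{eq:support}
\end{equation}
For $Q\in C[X]$ let $\|Q\|$ be the largest absolute value of a
coefficient of $Q$. By the ultrametric inequality and by linearity, the
function $g=Q(\tau_{a})f\in\mathcal{S}$ satisfies
\begin{equation}
\|g\|\le\|Q\|\,\|f\|,\qquad\widehat{g}(x)=Q(\psi(ax))\,\widehat{f}(x).\label{eq:Q}
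\end{equation}

\section{Proof of the Main Theorem}

\subsection{Reduction to a crude approximation}

We shall prove the following in section \ref{sub:end}.

\begin{prop}
\label{prop:crude}For every $\phi\in\mathcal{S}$ and every $\epsilon>0$
there is a $g\in\mathcal{S}$ with
\[
\|\phi-g\|\le p^{-1/p}\|\phi\|\qquad\text{and}\qquad\|\widehat{g}\|\le\epsilon.
\]
\end{prop}

To deduce Theorem \ref{Main}, fix $k\ge1$ and take $\epsilon=1/k$. Apply
the proposition to $\phi$ to get $g_{1}$, then to $\phi-g_{1}$ to get
$g_{2}$, and so on, $k$ times in all. The sum
$\phi_{k}=g_{1}+\cdots+g_{k}$ belongs to $\mathcal{S}$ and satisfies
\[
\|\phi-\phi_{k}\|\le p^{-k/p}\|\phi\|,\qquad\|\widehat{\phi_{k}}\|\le\max_{i}\|\widehat{g_{i}}\|\le1/k.
\]
Both bounds tend to $0$, as required.

\subsection{Two estimates for $P_{s}$}

Let $v$ be the valuation on $C$ with $v(p)=1$, and $\Phi_{m}$ the $m$th
cyclotomic polynomial. For $j\ge1$ the polynomial $\Phi_{p^{j}}(1+X)$ is
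Eisenstein, whence
\begin{equation}
v(1-\xi)=\frac{1}{(p-1)p^{j-1}}\qquad\text{if }\xi\in C^{\times}\text{ has order }p^{j}.\label{eq:val}
\end{equation}
For each $s\ge1$ put $n=p^{s}$, choose $\zeta\in C^{\times}$ of order
$pn$, and set
\[
P_{s}(X)=\prod_{l=0}^{n-1}(1-\zeta^{l}X)^{p-1},\qquad N_{s}(X)=1+X^{n}+\cdots+X^{(p-1)n}.
\]

\begin{lem}
\label{lem:coeff}We have $\|N_{s}-P_{s}\|\le p^{-1/p}$.
\end{lem}

\begin{proof}
The polynomial
\[
\prod_{l=0}^{n-1}(1-q^{l}X)-(1-X^{n})\in\mathbb{Z}[q][X]
\]
vanishes whenever $q$ is a primitive $n$th root of unity. Its
coefficients are therefore divisible in $\mathbb{Z}[q]$ by the monic
polynomial $\Phi_{n}(q)=(1-q^{n})/(1-q^{n/p})$. Now set $q=\zeta$ and
$\lambda=\Phi_{n}(\zeta)$. Since $\zeta^{n}$ has order $p$ and
$\zeta^{n/p}$ has order $p^{2}$, formula (\ref{eq:val}) gives
\[
v(\lambda)=\frac{1}{p-1}-\frac{1}{(p-1)p}=\frac{1}{p}.
\]
In $\mathcal{O}_{C}[X]$ we obtain
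\[
P_{s}(X)\equiv(1-X^{n})^{p-1}\equiv N_{s}(X)\pmod{\lambda}.
\]
The second congruence holds because $\lambda$ divides $p$, and
$(1-Y)^{p-1}=(1-Y^{p})/(1-Y)$ in $\mathbb{F}_{p}[Y]$.
\end{proof}

\begin{lem}
\label{lem:values}If $\xi^{pn}=1$, then $|P_{s}(\xi)|\le p^{-s(p-1)/p}$.
\end{lem}

\begin{proof}
As $\xi$ is a power of $\zeta$, we have
$P_{s}(\xi)=\prod_{m}(1-\zeta^{m})^{p-1}$, where $m$ runs over $p^{s}$
consecutive integers. Let $0\le j\le s-1$. Exactly $(p-1)p^{s-j-1}$ of
these integers have $v(m)=j$. For each of them $\zeta^{m}$ has order
$p^{s+1-j}$, so $v(1-\zeta^{m})=1/((p-1)p^{s-j})$ by (\ref{eq:val}).
Thus each of the $s$ values of $j$ contributes $1/p$ to
$\sum_{m}v(1-\zeta^{m})$. The one remaining factor, for which $p^{s}$
divides $m$, lies in $\mathcal{O}_{C}$. Hence
$v(P_{s}(\xi))\ge(p-1)s/p$.
\end{proof}

\subsection{Construction of the approximation\label{sub:end}}

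\begin{proof}[Proof of Proposition \ref{prop:crude}]
Choose $h\in F^{\times}$ such that $\phi$ is constant on the cosets of
$h\mathcal{O}_{F}$. In the group $F/ph\mathcal{O}_{F}$, the class of $h$
generates a subgroup $H$ of order $p$. We may view $\phi$ as a finitely
supported function on this group, constant on the cosets of $H$. Pick one
point in each coset of $H$, and let $f$ be equal to $\phi$ at the chosen
points and to $0$ at all the others. Regarded as a function on $F$, it
belongs to $\mathcal{S}$, and
\[
\|f\|=\|\phi\|,\qquad\tau_{ph}f=f,\qquad\phi=f+\tau_{h}f+\cdots+\tau_{(p-1)h}f.
\]
For any $s\ge1$ and $n=p^{s}$, the last identity reads
$\phi=N_{s}(\tau_{h/n})f$. Define
\[
g=P_{s}(\tau_{h/n})f.
\]
By (\ref{eq:Q}) and Lemma \ref{lem:coeff},
\[
\|\phi-g\|\le\|N_{s}-P_{s}\|\,\|f\|\le p^{-1/p}\|\phi\|.
\]
By (\ref{eq:Q}) again, $\widehat{g}(x)=P_{s}(\xi)\widehat{f}(x)$ with
$\xi=\psi(hx/n)$. If $\widehat{f}(x)\neq0$, then
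$\xi^{pn}=\psi(phx)=1$ by (\ref{eq:support}). Lemma \ref{lem:values}
therefore yields
\[
\|\widehat{g}\|\le p^{-s(p-1)/p}\|\widehat{f}\|.
\]
Since $f$ does not depend on $s$, this is at most $\epsilon$ once $s$ is
large. The proposition is proved, and with it Theorem \ref{Main}.
\end{proof}

\end{document}
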